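\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nonnegative Matrix Factorization in Nearly-Linear Time:\\ The Threshold Is Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matrix $M$ of size $n\times m$ has {\em nonnegative rank} at most $r$ if $M=AW$ for nonnegative matrices $A$ and $W$ of inner-dimension $r$. Arora, Ge, Kannan and Moitra showed how to find such a factorization in polynomial time for each fixed $r$, and Moitra brought the running time down to $(2^rnm)^{O(r^2)}$. Under the Exponential Time Hypothesis the exponent of $nm$ has to grow with $r$.

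We determine how much the inner-dimension must be increased to remove $r$ from this exponent, for matrices whose entries have polylogarithmically many bits. Writing $L$ for the bit-length of the entries, we prove:
\begin{enumerate}
\item An exact nonnegative factorization of inner-dimension $3r$ can be found deterministically in time $(2^rL)^{O(r^3)}\cdot nm\cdot\polylog(nm)$.
\item The constant $3$ is optimal. For every $\epsilon>0$, reaching inner-dimension $(3-\epsilon)r$ is W[1]-hard, even when $L\le\log^2(nm)$.
\item If the nonnegative rank exceeds $3r$, then some submatrix with $(2^rL)^{O(r)}$ rows and columns has nonnegative rank greater than $r$. The dependence on $L$ is necessary here, even if $3r$ is replaced by $r^{3/2-\epsilon}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A {\em nonnegative factorization} of an $n\times m$ matrix $M$ is an identity $M=AW$ in which $A$ is $n\times r$, $W$ is $r\times m$, and neither has a negative entry. The number $r$ is its {\em inner-dimension}, and the least possible inner-dimension is the {\em nonnegative rank} $\rank_+(M)$. The {\em Nonnegative Matrix Factorization} (NMF) problem asks for such a factorization with $r$ small. If $M$ holds the word counts of a collection of documents, the columns of $A$ can be read as topics. If $M$ is the slack matrix of a polytope, a factorization is a linear program of size $r$ for that polytope \cite{Yan}.

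Cohen and Rothblum \cite{CR} observed that the nonnegative rank is computable. Computing it is NP-hard \cite{Vav}, and in fact complete for the existential theory of the reals \cite{Shi}. The main theorem of Arora, Ge, Kannan and Moitra \cite{AGKM} is that a factorization of inner-dimension $r$, when there is one, can be found in time $(nm)^{O(r^22^r)}$. Moitra \cite{Moi} improved this to $(2^rnm)^{O(r^2)}$, which remains the best published bound (see the recent account in \cite{Van}). These polynomials have very high degree even for modest $r$. To some extent this is unavoidable: time $(nm)^{o(r)}$ would refute the Exponential Time Hypothesis \cite{AGKM}. But that lower bound only concerns algorithms that use exactly $r$ terms.

\begin{question}\label{q:time}
Suppose $\rank_+(M)\le r$. How small an inner-dimension can be reached in time $f(r)\cdot(nm)^{O(1)}$?
\end{question}

The obvious way to save time is to factor a small submatrix and extend the result, as one does for the ordinary rank. Moitra \cite{Moi} showed that something must be lost in doing so. He constructed matrices of nonnegative rank at least $4k$ in which every set of fewer than $T$ rows has nonnegative rank at most $3k$, for arbitrarily large $T$.

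\begin{question}\label{q:sub}
How well do the small submatrices of $M$ determine its nonnegative rank?
\end{question}

\subsection{Our Results}

Throughout, $M$ is a nonnegative rational matrix whose numerators and denominators have at most $L$ bits.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $M$ and $r$, runs in time
\[(2^rL)^{O(r^3)}\cdot nm\cdot\polylog(nm)\]
and outputs either a nonnegative factorization $M=AW$ of inner-dimension $3r$, or a submatrix with at most $(2^rL)^{O(r)}$ rows and columns whose nonnegative rank exceeds $r$.
\end{theorem}

In particular the algorithm finds a factorization whenever $\rank_+(M)\le r$. The factorization is exact, with real algebraic entries, and we assume nothing like separability or genericity. For fixed $r$ and $L=(nm)^{o(1)}$ the running time is $(nm)^{1+o(1)}$. For $L\le\polylog(nm)$, which covers matrices of polynomially bounded counts, it is $f(r)\cdot(nm)^{1+o(1)}$ uniformly in $r$, because $(\log x)^c\le 2^{c^2+(\log\log x)^2}$.

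The proof rests on a structure theorem. We factor three submatrices of $M$, each with inner-dimension $r$. Typically none of these factorizations extends to $M$. We show that if they satisfy a short list of conditions, which they impose on one another, then $M$ is a sum of three matrices to which they do extend. The number three arises as $1+1+1$: one direction in $\R^3$ carries $M$, a second corrects the rows and a third corrects the columns. Our next result shows that no efficient algorithm can economize on this.

\begin{theorem}\label{thm:hard}
For every fixed $\epsilon>0$ it is W[1]-hard, with parameter $r$, to distinguish between
\[\rank(M)=\rank_+(M)=r\qquad\text{and}\qquad\rank_+(M)>(3-\epsilon)r,\]
even for integer matrices with $L\le\log^2(nm)$.
\end{theorem}

So unless $\mathrm{FPT}=\mathrm{W[1]}$, which would refute the Exponential Time Hypothesis, the answer to Question~\ref{q:time} for entries of polylogarithmic length is a factor of exactly three. The same threshold holds for the {\em simplicial} problem of \cite{AGKM}, in which $M$ has rank $r$.

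Theorem~\ref{thm:main} also answers Question~\ref{q:sub} up to a factor of three, using submatrices whose size does not depend on $n$ or $m$. One would like their size not to depend on $L$ either. This is impossible, even for a polynomially large factor. The following theorem raises Moitra's ratio from $4/3$ to $r^{1/2-o(1)}$.

\begin{theorem}\label{thm:sub}
For infinitely many $r$, and for every $T$, there is a nonnegative rational matrix of nonnegative rank at least $r^{3/2-o(1)}$ in which every set of $T$ rows has nonnegative rank at most $r$. The $o(1)$ term depends only on $r$.
\end{theorem}

We prove the three theorems in Sections~\ref{sec:alg}, \ref{sec:hard} and \ref{sec:sub} respectively. We write $\cone(S)$ for the set of nonnegative combinations of $S$, and $K^*=\{q:\ip pq\ge0\text{ for all }p\in K\}$ for the dual of a cone $K$. Logarithms are to base two.

\section{Nearly-Linear Time Factorization}\label{sec:alg}

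We discard zero rows and columns and run Gaussian elimination for at most $r+1$ steps, in time $nm\cdot\poly(r,L)$. If $\rank(M)>r$ we output a nonsingular submatrix of order $r+1$. Otherwise let $d=\rank(M)$ and fix a nonsingular $d\times d$ submatrix, the {\em core}. We can write
\[M_{ij}=\ip{p_i}{q_j}\]
with vectors $p_i,q_j\in\mathbb{Q}^d$ of $\poly(r,L)$ bits. We identify the rows of $M$ with $P=\{p_1,\dots,p_n\}$ and the columns with $Q=\{q_1,\dots,q_m\}$.

\subsection{Factorizations and Cones}

\begin{definition}
An {\em $r$-cone} is a set $K=\{Ea: a\in\R^r_+,\ Fa=0\}$, where $E\in\R^{d\times r}$ and $F\in\R^{r\times r}$.
\end{definition}

The next lemma is a form of Yannakakis' theorem \cite{Yan} for nested sets (compare \cite{BFPS}).

\begin{lemma}\label{lem:cone}
\begin{enumerate}[(a)]
\item For an $r$-cone $K$ there are maps $a:K\to\R^r_+$ and $b:K^*\to\R^r_+$ with $\ip pq=\ip{a(p)}{b(q)}$.
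\item Suppose that $\ip{p_i}{q_j}=\ip{a_i}{b_j}$ for all $i\in I$ and $j\in J$, where $a_i,b_j\in\R^r_+$ and these $q_j$ span $\R^d$. Then there is an $r$-cone $K$ with $p_i\in K$ for $i\in I$ and $q_j\in K^*$ for $j\in J$.
\item If an $r$-cone $K$ spans $\R^d$, then $K$ and $K^*$ are each defined by at most $2^r$ linear inequalities.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a(p)$ be any $a\ge0$ with $Ea=p$ and $Fa=0$. For $q\in K^*$, Farkas' Lemma gives $E^Tq=b(q)+F^T\nu$ with $b(q)\ge0$. Take the inner product with $a(p)$.

(b) Since the $q_j$ span $\R^d$, every linear relation among the $a_i$ also holds among the $p_i$. So there is a matrix $E$ with $Ea_i=p_i$. Choose $F$ so that its kernel is the span of the $a_i$. On this span $\ip{Ea}{q_j}=\ip a{b_j}$, and hence $q_j\in K^*$.

(c) A face of $\{a\ge0: Fa=0\}$ is determined by the coordinates that vanish on it, so there are at most $2^r$ faces. The images of the extreme rays generate $K$, and distinct facets of $K$ pull back to distinct faces.
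\end{proof}

By exhaustive search over bases, the inequalities in (c) and any single value of the maps in (a) can be computed with $2^{O(r^2)}$ arithmetic operations and comparisons.

\subsection{Structure Theorem: Witness Sets}

We will attach to each cone a small set of rows that represents all the others, as seen from that cone. The following lemma is the reason for the factor $L^{O(r^3)}$ in the running time.

\begin{lemma}\label{lem:scales}
For every real linear form $h$, the positive values of $h$ on $P$ can be covered by $\ell=O(d^3L)$ disjoint intervals of the form $[\tau,2\tau)$.
\end{lemma}

\begin{proof}
When a row of $M$ is written as a combination of linearly independent rows, each coefficient is a ratio of two minors of order at most $d$. Its absolute value is therefore at most $\Delta=2^{O(d^2L)}$.

Sort $P$ by increasing $|h(p)|$ and select a basis greedily. Given $p$, let $p'$ be the last basis vector that does not come after $p$. Then $p$ is a combination of the basis vectors up to $p'$, so $|h(p')|\le|h(p)|\le d\Delta|h(p')|$. Thus the positive values lie in $d$ intervals, each with endpoints in ratio $d\Delta$. Cover them greedily from left to right.
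\end{proof}

\begin{lemma}\label{lem:witness}
There is a bound $w=(2^rL)^{O(r)}$ with the following property. Let $K=\{x:h(x)\ge0\text{ for all }h\in H\}$, where $H$ is a list of at most $2^{r+1}$ linear forms. Then there are a set $S(K)\subseteq P$ of size at most $w$ and rational vectors $c_K(p)$, for $p\in P$, such that
\begin{enumerate}[(a)]
\item $h(c_K(p))\le2\max\{h(p),0\}$ for all $h\in H$, and
\item both $c_K(p)$ and $p+\frac1{10}c_K(p)$ lie in $\cone(S(K))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p$ and $p'$ in the same class if, for every $h\in H$, the values $h(p)$ and $h(p')$ are both nonpositive or lie in the same interval of Lemma~\ref{lem:scales}. The class of a row is determined by its membership in at most $|H|\ell$ halfspaces $\{h\ge\tau\}$ of $\R^d$. Hence there are at most $(|H|\ell+1)^d$ classes. Every convex combination of the class of $p$ satisfies (a).

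For (b) we use a barycentric spanner \cite{AK} and a grid, much as in the construction of $\epsilon$-kernels \cite{AHV}. Let $X$ be a class. Choose a basis $x_1,\dots,x_k\in X$ for the span of $X$ in which every member of $X$ has coordinates in $[-2,2]$. To find one, start with any basis and exchange a vector whenever some coordinate is too large. Each exchange at least doubles the determinant, so there are at most $d\log(d\Delta)$ exchanges. Put $c=\frac1k\sum_ix_i$ and $c_K(p)=c$ for all $p\in X$.

Cut $[-2,2]^k$ into $(40k)^k$ cubes of side $\frac1{10k}$. Place in $S(K)$ the basis and one member of $X$ from each occupied cube. If $p'$ was chosen from the cube of $p$, then $p-p'+\frac1{10}c$ has nonnegative coordinates, which gives (b). Altogether $|S(K)|\le(2^{r+1}\ell+1)^d((40d)^d+d)$.
\end{proof}

We call $S(K)$ the {\em witness set} of $K$. Two cones that contain each other's witness sets may both miss many rows. Yet every row is the midpoint of a point in one cone and a point in the other.

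\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $K,K'$ be as in Lemma~\ref{lem:witness}, with $S(K)\subseteq K'$ and $S(K')\subseteq K$. For $p\in P$ put $\delta(p)=c_{K'}(p)-c_K(p)$. Then for all $\lambda\in[\frac1{10},\frac12]$,
\[p+\lambda\delta(p)\in K\qquad\text{and}\qquad p-\lambda\delta(p)\in K'.\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Write $c=c_K(p)$ and $c'=c_{K'}(p)$, and let $h$ be one of the forms defining $K$. Since $S(K')\subseteq K$, Lemma~\ref{lem:witness}(b) gives $h(c')\ge0$ and $h(p+\lambda c')\ge0$. Now use Lemma~\ref{lem:witness}(a). If $h(p)\ge0$, then $h(p+\lambda c'-\lambda c)\ge(1-2\lambda)h(p)\ge0$. If $h(p)<0$, then $h(c)\le0$ and so $h(p+\lambda c'-\lambda c)\ge h(p+\lambda c')\ge0$.
\end{proof}

Everything in this subsection applies equally to the columns. We write $S'(K)\subseteq Q$ for the corresponding witness sets.

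\subsection{Structure Theorem: Three Cones}

We now correct the rows and the columns at the same time. An intersection of two cones is described by the union of their lists of forms.

\begin{definition}
A triple $(K_1,K_2,K_3)$ of $r$-cones that each span $\R^d$ is {\em compatible} if
\begin{align*}
S(K_1\cap K_2)&\subseteq K_3, & S(K_3)&\subseteq K_1\cap K_2,\\
S'(K_2^*\cap K_3^*)&\subseteq K_1^*, & S'(K_1^*)&\subseteq K_2^*\cap K_3^*.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:structure}
If there is a compatible triple, then $\rank_+(M)\le3r$.
\end{theorem}

\begin{proof}
Let $\alpha=\frac1{10}(1,2,-3)$ and $\beta=\frac1{10}(5,-4,-1)$. Their entries have absolute values in $[\frac1{10},\frac12]$, and the vectors $\alpha$, $\beta$ and $(1,1,1)$ are pairwise orthogonal. Apply Lemma~\ref{lem:exchange} to the rows with the pair $(K_1\cap K_2,K_3)$, and to the columns with the pair $(K_1^*,K_2^*\cap K_3^*)$. We get vectors $\delta(p)$ and $\delta'(q)$ such that
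\[p+\alpha_t\delta(p)\in K_t\qquad\text{and}\qquad q+\beta_t\delta'(q)\in K_t^*\qquad(t=1,2,3).\]
By orthogonality,
\begin{equation}\label{eq:three}
\ip pq=\frac13\sum_{t=1}^3\ip{p+\alpha_t\delta(p)}{\,q+\beta_t\delta'(q)}.
\end{equation}
Lemma~\ref{lem:cone}(a) gives each of the three summands a nonnegative factorization of inner-dimension $r$.
\end{proof}

\subsection{Finding a Compatible Triple}

We use two known algorithms.

\begin{theorem}[Moitra \cite{Moi}]\label{thm:moitra}
Given an $n'\times m'$ nonnegative matrix with $L$-bit entries, one can find a nonnegative factorization of inner-dimension $r$, or decide that there is none, in time $\poly(L)\cdot(2^rn'm')^{O(r^2)}$.
\end{theorem}

Moitra obtains the factors as rational functions of a point in a semi-algebraic set with $O(r^2)$ variables. The sampling algorithm of \cite{BPR} returns such a point exactly, with coordinates in a single real number field, within the same time bound. The cost of exact arithmetic and sign tests in this field is polynomial in that bound and in the size of the operands.

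\begin{theorem}[Br\"onnimann, Chazelle and Matou\v{s}ek \cite{BCM}]\label{thm:net}
Given a multiset of $N$ points in $\R^d$ and $0<\gamma<\frac12$, one can deterministically find, with $(d/\gamma)^{O(d)}N$ operations, a subset of size $O(\frac d\gamma\log\frac d\gamma)$ that meets every open halfspace containing more than $\gamma N$ of the points.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Clarkson's reweighting method \cite{Cla}. Let $N=n+m$, $\eta=\frac1{20w}$ and $\gamma=2^{-r-2}\eta$. Give every row and column weight one, and perform $T=\lceil\eta^{-1}\log N\rceil$ rounds of the following steps.
\begin{enumerate}
\item Let $\Omega$ be the total weight. Replace each row or column of weight $\omega$ by $\lceil N\omega/\Omega\rceil$ copies, which makes at most $2N$ copies in all. Apply Theorem~\ref{thm:net} to the rows and to the columns, and add the rows and columns of the core to the resulting subsets.
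\item Run Theorem~\ref{thm:moitra} on this submatrix. If its nonnegative rank exceeds $r$, output it and stop. Otherwise record the $r$-cone $K$ given by Lemma~\ref{lem:cone}(b). It spans $\R^d$ because it contains the rows of the core.
\item Say that $K$ {\em misses} the rows outside $K$ and the columns outside $K^*$. Double their weights.
\end{enumerate}
Each of the at most $2^{r+1}$ inequalities defining $K$ and $K^*$ holds on the corresponding subset, so the points that violate it have weight at most $2\gamma\Omega$. Hence a round multiplies $\Omega$ by at most $1+\eta$. If a row or column is missed in $j$ rounds, then $2^j\le N(1+\eta)^T$, and so $j\le3\eta T$.

Draw $K_1,K_2,K_3$ independently and uniformly from the $T$ recorded cones. Compatibility consists of six requirements that a witness set lie in one cone or its dual. In each of them the witness set is independent of that cone. So the triple fails to be compatible with probability at most $6w\cdot3\eta<1$. We find a compatible triple by trying all $T^3$ of them, and output the factorization given by \eqref{eq:three}.

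The submatrices have $(2^rL)^{O(r)}$ rows and columns. Thus each call to Theorem~\ref{thm:moitra} takes time $(2^rL)^{O(r^3)}$, and so does each later evaluation or comparison. No operation involves two different number fields, since the vectors $\delta(p)$ and $\delta'(q)$ are rational. A witness set is computed by sorting once for each form and then making $\poly(r,L)$ passes over the classes. As $T=(2^rL)^{O(r)}\log N$, the time spent after the initial elimination is $(2^rL)^{O(r^3)}N\,\polylog(N)$.
\end{proof}

\section{Intractability Below Three}\label{sec:hard}

We reduce from $k$-Clique, which is W[1]-hard \cite{DF}. Let $\Gamma$ be a graph on $[N]$, with $N\ge k\ge8$. In this section $f$ stands for a computable function that may change from one occurrence to the next.

The plan is to build a gadget that, when $\Gamma$ has no $k$-clique, forces a factorization to correct both its rows and its columns somewhere. We then glue together many copies of the gadget, so that both corrections are forced almost everywhere.

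\subsection{A Gap Problem for Rank}

For $t\in[N]^k$ let $y(t)\in\Z^D$ list the monomials of degree at most four in $t_1,\dots,t_k$. Let $\calY$ be the set of $D\times D$ matrices $Y$ with the following property. For each $S\subseteq[k]$ with $|S|\le8$, there is a distribution $\mu_S$ on tuples $t\in[N]^S$ of pairwise adjacent vertices such that $Y$ agrees with $\mathbb{E}_{t\sim\mu_S}[y(t)y(t)^T]$ on the rows and columns indexed by monomials in the variables of $S$.

Each $S$ requires membership in the convex hull of at most $N^8$ integer points, of size at most $N^8$, in constant dimension. So we can list $f(k)N^{O(1)}$ inequalities $\ell(Y)+\ell_0\ge0$ that define $\calY$, with integer coefficients of size $N^{O(1)}$. The next lemma is an elementary version of the flat extension principle for moment matrices \cite{CF}.

\begin{lemma}\label{lem:moment}
If $t$ is a $k$-clique then $y(t)y(t)^T\in\calY$. If $\calY$ contains a matrix of rank at most four, then $\Gamma$ has a $k$-clique.
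\end{lemma}

\begin{proof}
The first statement is clear. For the second, note that among any $j+1$ distinct points, each is separated from the others by a polynomial of degree $j$ that vanishes on them but not on it. Five atoms of $\mu_S$ would therefore force rank at least five, so each $\mu_S$ has at most four atoms. If $S\subseteq S'$, then $\mu_S$ and the marginal of $\mu_{S'}$ on $S$ have at most eight atoms between them, and their moments agree up to degree eight. Hence they are equal.

Start from $S=\emptyset$. As long as adding one or two variables increases the number of atoms, add them. This happens at most three times, so at the end $|S|\le6$. Fix an atom of $\mu_S$. For all $u,v\in[k]$ it extends in exactly one way to an atom of $\mu_{S\cup\{u\}}$ and of $\mu_{S\cup\{u,v\}}$. Let $t_u$ be the value of $u$ in the first extension. The second extension must then take the values $t_u$ and $t_v$, so these are adjacent whenever $u\ne v$.
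\end{proof}

\subsection{The Gadget}

\begin{definition}
A {\em gadget} of order $\kappa$ consists of a finite set $P$ of nonzero row vectors and a finite set $Q$ of nonzero column vectors, all in $\Z^\kappa$. For each $i\in[\kappa]$, the set $P$ must contain a vector whose first nonzero entry is a $1$ in position $i$, and $Q$ must contain a vector whose last nonzero entry is a $1$ in position $i$. These are the {\em base vectors}.

A {\em solution} is an upper triangular integer matrix $V$ with unit diagonal such that $pV^{-1}\ge0$ for all $p\in P$ and $Vq\ge0$ for all $q\in Q$.

A {\em weak solution} is a finite list of real row vectors $v$, with $vq\ge0$ for all $q\in Q$, whose cone contains $P$, and of which at most $2i$ have a nonzero entry among the first $i$ positions, for every $i$.
\end{definition}

\begin{lemma}\label{lem:gadget}
In time $f(k)N^{O(1)}$ we can construct a gadget whose order depends only on $k$ and whose entries have size at most $N^{f(k)}$, such that:
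\begin{enumerate}[(a)]
\item if $\Gamma$ has a $k$-clique, there is a solution $V$, and the entries of $V$ and $V^{-1}$ have size at most $N^{f(k)}$;
\item if there is a weak solution, then $\Gamma$ has a $k$-clique.
\end{enumerate}
\end{lemma}

\paragraph{Coordinates.} Let $C=[11]^D$. In order, the {\em upper} coordinates are
\[o;\qquad s_c\ \ (c\in C);\qquad g^+_{b,j},\,g^-_{b,j}\ \ (b\in[D],\ 0\le j\le8\theta);\qquad u_l\ \ (l\in[\theta^2]).\]
Here $\theta>12$ is an integer, depending only on $k$, that is large enough for there to be at most $\frac32\theta^2$ upper coordinates. They are followed by the {\em lower} coordinates: a $D\times D$ block $Y$, a scalar $\sigma_0$, and then for each $l\in[\theta^2]$ a block $z_l$ of length $D$ and two scalars $\sigma_l$ and $w_l$. Let $B=N^{f(k)}$ be a sufficiently large integer.

\paragraph{The set $P$.} For every $c\in C$, $l\in[\theta^2]$ and $Z\subseteq[\theta^2]\setminus\{l\}$ with $|Z|\le4\theta$, write
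\[\phi(X)=\prod_{i\in Z}\frac{(X-i)^2}{(l-i)^2}=\sum_j\phi_jX^j.\]
The {\em test vector} for $(c,l,Z)$ has
\begin{gather*}
o=s_c=1,\qquad g^\pm_{b,j}=c_b\max\{\pm\phi_j,0\},\qquad w_i=B\ \text{ for }i\notin Z,\\
z_i=(B,\dots,B)\ \text{ and }\ \sigma_i=2DB\ \text{ for }i\in[\theta^2]\setminus\{l\},
\end{gather*}
and is zero elsewhere. We put it in $P$ after clearing denominators.

\paragraph{The set $Q$.} We describe column vectors as linear forms. Let
\[R_{c,l}=z_l-Yc\qquad\text{and}\qquad\omega=o+\sum_cs_c+B\sum_{b,j}(g^+_{b,j}+g^-_{b,j})+\sum_lu_l.\]
For all $c$, $l$ and $b$, and for each inequality $\ell(Y)+\ell_0\ge0$ defining $\calY$, we put in $Q$ the forms
\begin{align}
&o,\quad s_c,\quad\sigma_0,\quad\sigma_l,\quad w_l,\label{eq:c1}\\
&\pm(R_{c,l})_b+B\Big(\sigma_0+\sigma_l+o+w_l+\sum_{c'\ne c}s_{c'}\Big),\label{eq:c2}\\
&\pm(R_{c,l})_b+B(\sigma_0+\sigma_l+\omega),\label{eq:c3}\\
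&\ell(Y)+\ell_0\,o+B\Big(\sigma_0+\sum_cs_c\Big).\label{eq:c4}
\end{align}

Finally, for a sufficiently large $\beta_0=N^{f(k)}$, we add the base vectors $(0,\dots,0,1,\beta_0,\beta_0^2,\dots)$ to $P$ and $(\dots,\beta_0^2,\beta_0,1,0,\dots,0)^T$ to $Q$.

\begin{proof}[Proof of Lemma~\ref{lem:gadget}(a)]
Let $y=y(t)$ for a clique $t$. The row $V[x]$ belonging to a coordinate $x$ has a $1$ in position $x$. Its only other nonzero entries are as follows:
\begin{center}
\begin{tabular}{l|l}
$x$ & other entries of $V[x]$\\ \hline
$o$ & $Y=yy^T$\\
$s_c$ & $Y=-yy^T$, and $z_i=-\ip cy\,y$ for all $i$\\
$g^\pm_{b,j}$ & $u_i=\mp i^jy_b$ for all $i$\\
$u_i$ & $z_i=y$ and $w_i=1$\\
an entry of $Y$ & $\sigma_0=1$\\
an entry of $z_i$ & $\sigma_i=1$
\end{tabular}
\end{center}
This matrix is upper triangular and does not depend on $B$ or $\beta_0$. The forms \eqref{eq:c1} are nonnegative on its rows. The form $\omega$ is at least one on the upper rows and zero on the lower rows. In each of \eqref{eq:c2}--\eqref{eq:c4}, the bracket is nonnegative on all rows, and it is at least one on every row where the rest of the form is nonzero. (For \eqref{eq:c2}, note that $R_{c,l}$ vanishes on $V[s_c]$.) So these forms are nonnegative on all rows when $B$ is large.

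Now take the test vector for $(c,l,Z)$, and consider the nonnegative combination
\[V[o]+V[s_c]+\sum_{b,j,\pm}c_b\max\{\pm\phi_j,0\}\,V[g^\pm_{b,j}]+\sum_i\phi(i)\ip cy\,V[u_i].\]
It has $u_i=0$, $Y=0$, $z_i=(\phi(i)-1)\ip cy\,y$ and $w_i=\phi(i)\ip cy$, and its $\sigma$-coordinates vanish. In particular $z_l=0$, and $w_i=0$ for $i\in Z$. By adding nonnegative multiples of lower rows we raise the entries of $z_i$ to $B$ for $i\ne l$, which adds at most $2DB$ to $\sigma_i$. We then raise these $\sigma_i$ to $2DB$, and raise $w_i$ to $B$ for $i\notin Z$. The result is the test vector.

The conditions on the base vectors hold once $\beta_0-1$ exceeds the absolute values of all entries of $V$ and $V^{-1}$.
\end{proof}

The next proof uses two familiar devices. The choice of $Z$ is in the spirit of the lower bound for neighborly polytopes in \cite{FKPT}. The choice of $c$ is the standard argument for locally linearly dependent operators (see \cite{BS}).

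\begin{proof}[Proof of Lemma~\ref{lem:gadget}(b)]
Fix a weak solution. Call one of its vectors {\em upper} if it has a nonzero upper coordinate. There are at most $3\theta^2$ upper vectors. For each of them let $I(v)=\{l:w_l(v)>0\}$.

{\em Choosing $l$ and $Z$.} Start with $Z=\emptyset$, and call an upper vector {\em alive} if $I(v)\cap Z=\emptyset$. While some index lies in $I(v)$ for more than $\theta$ alive vectors, add that index to $Z$. This stops after at most $3\theta$ steps. Since $4(\theta^2-3\theta)>3\theta^2$, there is an $l\notin Z$ such that at most three upper vectors have $I(v)=\{l\}$. At most $\theta$ alive vectors have $l\in I(v)\ne\{l\}$. For each of these, add an element of $I(v)\setminus\{l\}$ to $Z$. Now $|Z|\le4\theta$, and an alive vector with $w_l>0$ has $I(v)=\{l\}$.

Call a vector {\em special} if it has $o\ne0$, or if it is upper with $I(v)=\{l\}$. There are at most $2+3$ special vectors. Let $U$ be their span.

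{\em Choosing $c$.} For $c\in\R^D$ let $R_c:U\to\R^D$ be the restriction of $z_l-Yc$, and let $\rho$ be the largest rank of any $R_c$. Call $c\in C$ {\em bad} if there is a special vector whose only nonzero $s$-coordinate is $s_c$. At most five values are bad. Some minor of $R_c$ of order $\rho$ is a nonzero polynomial in $c$ of degree at most five. Multiply it by one linear factor vanishing at each bad value. The product is nonzero of degree at most ten, so it does not vanish on all of $[11]^D$. We may therefore fix a $c\in C$ that is not bad and has $\rank(R_c)=\rho$.

{\em Applying the test.} Write the test vector for $(c,l,Z)$ as a positive combination of vectors of the weak solution, and let $v$ be one of the vectors used. By \eqref{eq:c1}, the coordinates $\sigma_0$, $\sigma_l$, $s_{c'}$ for $c'\ne c$, and $w_i$ for $i\in Z$ all vanish on $v$. Suppose that $v$ is not special. If $v$ is upper, then it is alive and has $o=w_l=0$, so \eqref{eq:c2} gives $R_{c,l}(v)=0$. If $v$ is not upper, then $\omega(v)=0$, and \eqref{eq:c3} gives the same conclusion.

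The map $R_{c,l}$ also vanishes on the test vector. So the part $x\in U$ of the combination that comes from special vectors has $R_c(x)=0$ and $o(x)=1$. Moreover $\sigma_0(x)=0$, and all $s$-coordinates of $x$ vanish because $c$ is not bad. Hence \eqref{eq:c4} gives $Y(x)\in\calY$.

{\em Bounding the rank.} As $x\ne0$ lies in the kernel of $R_c$, we have $\rho\le4$. Choose $x_1,\dots,x_\rho\in U$ whose images under $R_c$ are independent. Suppose some vector $Y(x)e$ were outside the image of $R_c$. Then for small $\tau\ne0$ the vectors $R_{c+\tau e}(x_i)$ and $R_{c+\tau e}(x)=-\tau Y(x)e$ would be independent, contrary to the choice of $\rho$. So $\rank(Y(x))\le4$, and Lemma~\ref{lem:moment} gives a clique.
\end{proof}

We need the gadget to treat rows and columns alike. Its {\em mirror} is obtained by transposing all vectors, reversing the order of the coordinates, and exchanging $P$ with $Q$. If $V$ solves a gadget, then $(V^{-1})^T$ with its coordinates reversed solves the mirror.

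From now on $(P,Q)$ denotes the direct sum of the gadget above, placed first, and its mirror, placed second. This sum is its own mirror. Lemma~\ref{lem:gadget} still holds for it, because a weak solution of the sum restricts to a weak solution on the first half of the coordinates. Let $\kappa$ be its order, and enlarge $B=N^{f(k)}$ to a bound on the entries of $P$, $Q$, $V$ and $V^{-1}$.

\subsection{The Reduction}

The copies of the gadget will lie along the paths of a graph of large girth. We construct this graph by the deletion method of Erd\H{o}s and Hajnal \cite{EH}.

\begin{lemma}\label{lem:graph}
For all $\kappa\ge2$ and $0<\alpha<1$ there are integers $h$ and $r$, a layering $\lambda:[r]\to[h]$ of $r$ nodes, and a family $\calG$ of directed paths, each visiting $\kappa$ nodes in strictly increasing layers, such that:
\begin{enumerate}[(a)]
\item the undirected multigraph formed by the edges of the paths has no cycle of length at most $4h$;
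\item every set of at least $\alpha r$ nodes contains a path of $\calG$;
\item every node lies on a path of $\calG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h=\lceil2\kappa/\alpha\rceil$ layers of equal size, with $r$ large. A set of $\alpha r$ nodes has at least $(\alpha r/2)^\kappa/\kappa!$ subsets consisting of $\kappa$ nodes from distinct layers. Select every $\kappa$-subset of $[r]$ of this kind independently with probability $\Lambda r^{1-\kappa}$, where $\Lambda$ is large in terms of $\kappa$ and $\alpha$. By the Chernoff bound and a union bound over $2^r$ sets, with high probability every set of $\alpha r$ nodes contains more than $r$ selected subsets.

In the hypergraph of selected subsets, the expected number of Berge cycles of length $j\ge2$ is $O(r^j\cdot r^{(\kappa-2)j}\cdot r^{(1-\kappa)j})=O(1)$ as $r\to\infty$. So with high probability we can destroy all those of length at most $4h$ by deleting at most $r$ subsets. Order each remaining subset by layer to make it a path. A cycle in the multigraph would yield a Berge cycle that is no longer, so (a) and (b) hold. To get (c) as well, start with $\alpha/2$ and delete the nodes that lie on no path. There are fewer than $r/2$ of them.
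\end{proof}

We may assume that $\epsilon<1$ is rational. Take $\alpha=\epsilon/6$ and find such a family by exhaustive search. Then $r$ and $h$ depend only on $k$ and $\epsilon$. Write $x\preceq y$ if there is a directed path from $x$ to $y$ in the multigraph. Directed paths have fewer than $h$ edges, so by (a) this path is unique, and two members of $\calG$ share at most one node.

\begin{claim}\label{cl:order}
\begin{enumerate}[(a)]
\item Let $G,G'\in\calG$, possibly equal, both contain $x$. Suppose $g\preceq y\preceq g'$ with $g\in G$ and $g'\in G'$. Then either $y\in G$ and $y\preceq x$, or $y\in G'$ and $x\preceq y$.
\item Let $X,X'$ be nonempty sets of nodes with $x\preceq x'$ for all $x\in X$ and $x'\in X'$. Then a single node $y$ satisfies $x\preceq y\preceq x'$ for all such $x$ and $x'$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The node $y$ lies on the unique directed path from the first node of $G$ to the last node of $G'$. That path follows $G$ up to $x$ and $G'$ from there on.

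(b) First let $X=\{x_1,x_2\}$ and $X'=\{x_1',x_2'\}$. The four directed paths have fewer than $4h$ edges, so their union is a forest. Let $y$ be the first node at which the paths from $x_1$ and $x_2$ to $x_1'$ meet. Then $y$ is the node of highest layer on the undirected path between $x_1$ and $x_2$ in the forest. This description does not mention $x_1'$, so we get the same $y$ from $x_2'$.

The general case follows by induction. If $y$ lies between $X$ and $X'\setminus\{x'\}$, look for a node between $X$ and $\{y,x'\}$. Then enlarge $X$ in the same way.
\end{proof}

Identify the nodes of each $G\in\calG$, in order, with the coordinates of the gadget. Let $\beta=2(rB)^{h+1}$. Extend $p\in P$ and $q\in Q$ to vectors $p^G,q^G\in\Z^r$ that agree with $p$ and $q$ on $G$, by setting
\[p^G_y=\sum_{x\in G,\ x\prec y}p_x\,\beta^{\lambda(y)-\lambda(x)},\qquad q^G_y=\sum_{x\in G,\ y\prec x}q_x\,\beta^{\lambda(x)-\lambda(y)}\qquad(y\notin G).\]
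Note that $p^G$ is linear in $p$ and $q^G$ is linear in $q$.

\begin{definition}
The matrix $M$ has rows indexed by $\calG\times P$ and columns indexed by $\calG\times Q$. Its entry in row $(G,p)$ and column $(G',q)$ is $p^Gq^{G'}$. The {\em start} of this row is the node of $G$ holding the first nonzero entry of $p$. The {\em end} of this column is the node of $G'$ holding the last nonzero entry of $q$.
\end{definition}

The vector $p^G$ is supported on nodes at or after its start, and $q^{G'}$ on nodes at or before its end. So an entry of $M$ vanishes unless start $\preceq$ end. By Claim~\ref{cl:order}(a), a node lying between two nodes of $G$ belongs to $G$, and therefore
\begin{equation}\label{eq:block}
p^Gq^G=pq.
\end{equation}

\subsection{Completeness and Soundness}

\begin{lemma}[Completeness]\label{lem:complete}
If $\Gamma$ has a $k$-clique, then $M$ is nonnegative and $\rank(M)=\rank_+(M)=r$.
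\end{lemma}

\begin{proof}
Let $V$ be the solution from Lemma~\ref{lem:gadget}. Let $\mathbf V$ be the $r\times r$ matrix that equals $V$ on each block $G\times G$ and is zero elsewhere. Both $\mathbf V$ and $\mathbf V^{-1}=\sum_{i<h}(I-\mathbf V)^i$ are supported on pairs $x\preceq y$, and their entries are at most $(rB)^h$ in absolute value. We show that the factorization $p^Gq^{G'}=(p^G\mathbf V^{-1})(\mathbf Vq^{G'})$ is nonnegative.

Since nodes between two nodes of $G$ belong to $G$, the vector $p^G\mathbf V^{-1}$ agrees on $G$ with $pV^{-1}\ge0$. Let $x$ be the start of the row. Then $p_x=(pV^{-1})_x$ is a positive integer. The entry of $p^G\mathbf V^{-1}$ at a node $y\notin G$ is zero unless $x\prec y$. In that case it is a polynomial in $\beta$ with leading term $p_x\beta^{\lambda(y)-\lambda(x)}$, whose other coefficients are at most $(rB)^{h+1}=\beta/2$ in absolute value. So it is positive. The argument for $\mathbf Vq^{G'}$ is the same.

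Finally, every node is the start of a row and the end of a column. By triangularity the vectors $p^G$ span $\R^r$, and so do the vectors $q^G$. Hence $\rank(M)=r$.
\end{proof}

For soundness, suppose that $M=AW$ is a nonnegative factorization of inner-dimension $s\le(3-\epsilon)r$. Write $a(G,p)$ for the rows of $A$ and $b(G,q)$ for the columns of $W$. We call the indices $j\in[s]$ {\em terms}, and discard any term that contributes nothing to the product.

If a term is positive on a row and on a column, then the corresponding entry of $M$ is positive, so the start of the row precedes or equals the end of the column. By Claim~\ref{cl:order}(b) we can assign to each term $j$ a node, its {\em type}, such that
\begin{equation}\label{eq:type}
a_j(G,p)\ne0\ \Rightarrow\ \mathrm{start}(G,p)\preceq\mathrm{type}(j),\qquad b_j(G,q)\ne0\ \Rightarrow\ \mathrm{type}(j)\preceq\mathrm{end}(G,q).
\end{equation}

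\begin{definition}
A {\em row defect} of $G$ is a vector $\sum_p\mu_p\,a(G,p)$, where $\sum_p\mu_p\,p=0$ is a linear relation on $P$. A node $x$ is a {\em row pivot} if some path $G\in\calG$ through $x$ has a row defect that is nonzero on a term of type $x$, and is zero on all terms whose type is an earlier node of $G$. {\em Column defects} and {\em column pivots} are defined in the same way from $b$ and $Q$, with ``later'' in place of ``earlier''.
\end{definition}

The next lemma is the counterpart of the three orthogonal vectors in Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:pivot}
If $x$ is both a row pivot and a column pivot, then at least three terms have type $x$.
\end{lemma}

\begin{proof}
Let $\delta$ be the row defect, of a path $G$, and let $\delta'$ be the column defect, of a path $G'$. Let $a=a(G,p)$ and $b=b(G',q)$, where $p$ and $q$ are the base vectors that start and end at $x$. By the linearity of $p^G$ and $q^{G'}$, a row defect is orthogonal to every column of $W$, and a column defect is orthogonal to every row of $A$. Thus
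\[\ip ab=1,\qquad\ip\delta b=\ip a{\delta'}=\ip\delta{\delta'}=0.\]
By \eqref{eq:type} and Claim~\ref{cl:order}(a), the type of any term contributing to one of these products is $x$, or an earlier node of $G$, or a later node of $G'$. In the second case $a$ and $\delta$ vanish on the term, and in the third case $b$ and $\delta'$ do. So the four equations remain true when all vectors are restricted to the terms of type $x$.

After this restriction $\delta$ and $\delta'$ are still nonzero. The products with $a$ show that $b$ and $\delta'$ are linearly independent, and $\delta$ is orthogonal to both. This needs three dimensions.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $M$ is nonnegative and $\rank_+(M)\le(3-\epsilon)r$, then $\Gamma$ has a $k$-clique.
\end{lemma}

\begin{proof}
Call a node {\em light} if it is the type of at most two terms. At least $\epsilon r/3$ nodes are light. By Lemma~\ref{lem:pivot}, either at least half of them are not column pivots, or at least half are not row pivots. Since the gadget is its own mirror, reversing the layers and paths transposes $M$ and exchanges the two cases. So assume the first. By Lemma~\ref{lem:graph}(b), some $G\in\calG$ consists of light nodes that are not column pivots.

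Let $J$ be the set of terms whose type lies on $G$. Every column defect of $G$ vanishes on $J$, for otherwise the last node of $G$ on which it is nonzero would be a column pivot. So for $j\in J$ the function $q\mapsto b_j(G,q)$ respects all linear relations on $Q$. Hence there is a row vector $v_j\in\R^\kappa$ with $v_jq=b_j(G,q)\ge0$ for all $q\in Q$.

By \eqref{eq:type}, only terms in $J$ contribute to the block \eqref{eq:block}. As $Q$ spans $\R^\kappa$, this gives $p=\sum_{j\in J}a_j(G,p)\,v_j$ for all $p\in P$. If the type of $j$ comes after the $i^{th}$ node of $G$, then by \eqref{eq:type} the vector $v_j$ is orthogonal to the base vectors of $Q$ that end in positions $1,\dots,i$. So it vanishes in the first $i$ positions. Since the nodes of $G$ are light, this applies to all but at most $2i$ of the $v_j$. They therefore form a weak solution, and Lemma~\ref{lem:gadget}(b) gives a clique.
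\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We construct $M$ in time $f(k,\epsilon)N^{O(1)}$. If it has a negative entry, then $\Gamma$ has no $k$-clique and we replace $M$ by the identity matrix of order $3r$. The entries are integers of at most $f(k,\epsilon)\log N$ bits. Repeating a row changes neither the rank nor the nonnegative rank, so we may arrange that $n\ge\max\{N,2^{f(k,\epsilon)}\}$. Then $L\le\log^2(nm)$, and the theorem follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}.
\end{proof}

\section{Small Submatrices and Long Entries}\label{sec:sub}

Here we prove Theorem~\ref{thm:sub}. The lower bound counts algebraically independent parameters, as Fiorini, Rothvo{\ss} and Tiwary \cite{FRT} did for generic polygons. In our setting the independence comes from widely separated orders of magnitude. We pack many of these into few dimensions with the help of the following graphs.

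\begin{theorem}[Alon, Moitra and Sudakov \cite{AMS}]
For infinitely many $\rho$ there is a graph on $[\rho]$ with $(1-o(1))\binom\rho2$ edges, whose edge set is a disjoint union of induced matchings of size $g=\rho^{1-o(1)}$.
\end{theorem}

Fix such a graph and give each edge $e=(a,b)$ a tail $a$ and a head $b$. Let $r=4\rho$, $d=3\rho+1$ and $\tau=T\rho+1$, and let $\Lambda$ be an integer that is large in terms of $\rho$. Number the pairs $(e,t)$ with $t\in[\tau]$ lexicographically by $\nu=1,2,\dots$. To the $\nu^{th}$ pair we attach a number and a {\em zone} around it:
\[\xi_{e,t}=2^{\Lambda^{2\nu}},\qquad I_{e,t}=\big[\,2^{\Lambda^{2\nu-1}},\ 2^{\Lambda^{2\nu+1}}\big).\]
A {\em near-cover} consists of a subset $X$ of one of the matchings and nonempty intervals $[t_e^-,t_e^+]\subseteq[\tau]$, one for each $e\in X$, that together omit at most $\rho$ elements of $[\tau]$.

We work in $\R^d$ with coordinates $z$ and $u_a,y_a,y'_a$ for $a\in[\rho]$. Each near-cover defines a point $p$ and a linear form $q$. The point has $z=1$, has $u_a=1$ if $a$ is a tail of $X$ and $u_a=0$ otherwise, and has
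\[y_b=\xi_{e,t_e^+},\qquad y'_b=1/\xi_{e,t_e^-}\qquad\text{for }e=(a,b)\in X.\]
Its remaining coordinates equal the largest of all the $\xi_{e,t}$. With $\zeta_e=\xi_{e,t_e^-}/(2\rho d)$, the form is
\[q=-z+\sum_{a\text{ not a tail of }X}u_a+\sum_{e=(a,b)\in X}\big(y_b/\zeta_e+\zeta_e\,y'_b\big).\]
The rows of $M$ are these points. Its columns are these forms and the $d$ coordinate forms, and each entry is the value of a form at a point.

\begin{lemma}\label{lem:local}
The matrix $M$ is nonnegative, and any $T$ of its rows have nonnegative rank at most $r$.
\end{lemma}

\begin{proof}
For $a\in[\rho]$ and $t\in[\tau]$, let $v_{a,t}$ have $z=u_a=1$, have $y_b=\xi_{e,t}$ and $y'_b=1/\xi_{e,t}$ for each edge $e=(a,b)$ with tail $a$, and be zero elsewhere. Let $K_t$ be the cone generated by the $\rho$ vectors $v_{a,t}$ and the $3\rho$ unit vectors of the coordinates other than $z$. Every column is nonnegative on $K_t$, because $x+1/x\ge2$ for $x>0$.

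Suppose that $t\in[t_e^-,t_e^+]$ for an edge $e=(a,b)$ of a near-cover. Since the matching is induced, $a$ is adjacent to no head of $X$ other than $b$. So $p\ge v_{a,t}$ with equality in $z$, and $p\in K_t$. Any $T$ near-covers omit fewer than $\tau$ elements in total. Their rows therefore lie in a common $K_t$, which has $r$ generators.
\end{proof}

Now let $s=\rank_+(M)$. We may assume $s\le\rho^2$. By Lemma~\ref{lem:cone}(b) there is an $s$-cone $K=\{Ex:x\ge0,\ Fx=0\}$ that contains all rows and on which all columns are nonnegative. Its {\em generators} are the images of the extreme rays of $\{x\ge0:Fx=0\}$. Call a zone {\em occupied} if it contains the ratio $y_b/z$ for some $b$ and some generator with $z>0$. Let $\Theta_e$ be the set of $t$ for which $I_{e,t}$ is occupied.

\begin{lemma}\label{lem:many}
At least $\rho^{3-o(1)}$ zones are occupied.
\end{lemma}

\begin{proof}
We first show that in every near-cover, some interval $[t_e^-,t_e^+]$ meets $\Theta_e$. By Carath\'eodory's theorem, its point $p$ is a sum of at most $d$ multiples of generators, and these have nonnegative coordinates. So some generator $v$, scaled to have $z=1$, satisfies $0\le v\le dp$. In the inequality $q(v)\ge0$ the $u$-terms vanish and the $y'$-terms add up to at most $\frac12$. Hence some $e=(a,b)\in X$ has
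\[\frac{\xi_{e,t_e^-}}{4\rho^2d}\le y_b(v)\le d\,\xi_{e,t_e^+}.\]
For large $\Lambda$ this places $y_b(v)$ in a zone $I_{e,t}$ with $t\in[t_e^-,t_e^+]$.

Now fix a matching and try to build a near-cover that violates this. Start at $t=0$. Among the unused edges, choose an edge $e$ for which the first element $t'$ of $\Theta_e\cup\{\tau+1\}$ after $t$ is largest. Assign it the interval $[t+1,t'-1]$, if this is nonempty, and continue from $t'$. We cannot reach $t'=\tau+1$, as that would give a near-cover whose intervals all avoid their sets $\Theta_e$. So the process runs for $g$ steps with $t'\le\tau$. By the choice of $t'$, the edge $e$ taken in step $j$ has an element of $\Theta_e$ in each of the first $j$ ranges $(t,t']$. Thus $\sum_e|\Theta_e|\ge g^2/2$ over this matching. Summing over all matchings proves the lemma.
\end{proof}

\begin{lemma}\label{lem:few}
At most $2(s^2+sd)$ zones are occupied.
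\end{lemma}

\begin{proof}
Let $\pi=s^2+sd$ be the number of entries of $E$ and $F$. An extreme ray of $\{x\ge0:Fx=0\}$ is spanned by a vector whose nonzero entries are signed minors of $F$. So each ratio $y_b/z$ is the value of a rational function of these $\pi$ entries, taken from a finite list of functions over $\mathbb Q$ that depends only on $s$ and $d$. Any $\pi+1$ functions from the list satisfy a nonzero polynomial with integer coefficients. Fix one such polynomial for each choice. Their degrees, and the sums of the absolute values of their coefficients, have a common bound $H$ that depends only on $\rho$.

Suppose that more than $2\pi$ zones are occupied. Taking every second one, we get ratios $x_1,\dots,x_{\pi+1}$ with $x_1\ge2^\Lambda$ and $x_{j+1}\ge x_j^\Lambda$. Order the monomials of their polynomial lexicographically, comparing the last variable first. If $\Lambda\ge2H$, the largest monomial exceeds each of the others, at this point, by a factor of at least $2^{\Lambda/2}>H$. So the polynomial does not vanish there, a contradiction.
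\end{proof}

Lemmas~\ref{lem:many} and~\ref{lem:few} give $s\ge\rho^{3/2-o(1)}$. With Lemma~\ref{lem:local} this proves Theorem~\ref{thm:sub}.

\section*{Concluding Remarks}

For entries of polylogarithmic length, and assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, a factor of three in the inner-dimension is exactly the price of removing $r$ from the exponent of $nm$. We have not settled Question~\ref{q:time} for arbitrarily long entries. Our algorithm is correct for every $L$, but its running time is a polynomial in $L$ whose degree grows with $r$. Can a constant factor be achieved in time $f(r)\cdot\poly(n,m,L)$? By Theorem~\ref{thm:sub}, such an algorithm could not always justify a negative answer by exhibiting a submatrix whose size depends on $r$ alone.

\end{document}
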